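\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dto}{\xrightarrow{\mathcal D}}
\newcommand{\Pto}{\xrightarrow{\mathbb P}}
\newcommand{\Op}{O_{\mathbb P}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\bx}{\mathbf x}
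\newcommand{\tx}{\widetilde{\mathbf x}}
\newcommand{\cP}{\mathcal P}

\title{Uniformly valid and rate-optimal inference for the intercept of INAR($p$) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{ww1990} sought inference for a branching process with immigration that
does not require its regime to be known. For the innovation mean, the available
intervals still presuppose the regime. We construct a single confidence set,
with no pretest and no tuning parameter, whose coverage converges to the nominal
level uniformly over stationary, mildly stationary, local-to-unity, unit-root and
mildly explosive generalized INAR($p$) models. Its diameter has the smallest
possible order at every such model, and under fixed explosive roots no shrinking
confidence set exists. The construction rests on a complete classification of the
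limits of the state-weighted $t$-statistic. They form a two-parameter family,
generated by a Brownian motion with drift that is reflected at both ends of an
interval and stopped at an inverse local time. The normal approximation fails
exactly in a logarithmic window around the recurrence boundary. This window
reaches into the stationary region to a distance of order $(\log n)/n$ from the
unit root.
\end{abstract}

\section{Introduction}

A persistent count series seldom reveals whether it is stationary. The Canadian
flood records analyzed by \citet{li2026} (henceforth LI) illustrate the
difficulty: the outcome of a unit-root test changes with the data source and with
a tuning constant. One would therefore like an interval for the intercept that
remains valid whatever the degree of persistence.

We work with the generalized INAR($p$) model of \citet{latour1998},
\begin{equation}
X_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-i}}\xi^{(i)}_{k,j}+\varepsilon_k,\qquad k\geq1.
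\label{eq:model}
\end{equation}
The variables $\xi^{(i)}_{k,j}$ and $\varepsilon_k$ are independent copies of
nonnegative integer-valued variables $\xi^{(i)}$ and $\varepsilon$. Bernoulli
offspring give the usual INAR($p$) model, Poisson laws give INARCH($p$), and $p=1$
gives the Galton--Watson process with immigration. The target is the intercept
$\mu:=\E\varepsilon$. Write $\alpha_i:=\E\xi^{(i)}$, $\sigma_i^2:=\Var\xi^{(i)}$ and
\[
\varrho:=\sum_{i=1}^p\alpha_i,\qquad m:=\sum_{i=1}^p i\alpha_i,\qquad
\sigma^2:=\sum_{i=1}^p\sigma_i^2,\qquad \theta:=\frac{2\mu m}{\sigma^2}.
\]
At the unit root $\varrho=1$, the long-run drift is $g:=\mu/m$, and $2\theta$ is the
dimension of the squared-Bessel scaling limit \citep[see][for binomial
thinning]{bip2011}. The value $\theta=1$ is the recurrence boundary.

Earlier work treats one regime at a time. At the unit root, ordinary least squares
(OLS) does not estimate $\mu$ consistently \citep{ww1990,bip2014}. For $p=1$,
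\citet{ww1990} introduced weighted least squares (WLS) with weights
$1/(1+X_{k-1})$, with the stated aim of making inference without knowing the range
of $\varrho$. At $\varrho=1$ they found the intercept limit for $\theta>1$.
\citet{lu2026a} and LI used inverse-time weights to obtain a Gaussian limit at rate
$\sqrt{\log n}$, for $p=1$ and for INAR(2), respectively, under an exact unit root.

The closest work is \citet{lu2026b}. For $p=1$, $\varrho=1$ and fixed $\theta$, it
shows that the state-weighted $t$-statistic is asymptotically normal when
$\theta\neq1$. When $\theta=1$, the limit is a functional of reflected Brownian
motion, so the critical values depend on the unknown regime. \citet{anne2026} study
first-order models near the unit root, mainly by OLS, which estimates the intercept
consistently only on the mildly stationary side. Regime-dependent limits also occur
for the square-root diffusion \citep{bk2012}. Unified procedures are known for the
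offspring mean under sequential sampling \citep{sbh1991,qr2002}, and for the root of
a linear autoregression \citep{hansen1999,mik2007,ag2014}. We know of no uniformly
valid procedure for the intercept of~\eqref{eq:model}, even for $p=1$.

This paper supplies one, for every $p$. We first approximate the law of the
state-weighted $t$-statistic uniformly over the model. The offspring and innovation
laws may change arbitrarily with $n$ within a nonparametric class, subject to
$\limsup\varrho\leq1$. The approximating law depends on the model through two
numbers only. They measure the distances to the recurrence boundary and to the unit
root, on logarithmic scales.

We then invert the test, computing the first of these numbers from the hypothesized
value of $\mu$ and estimating the second. The resulting confidence set has
asymptotically exact coverage, uniformly. Its diameter is $\Op(I_n^{-1/2})$, where
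$I_n$ is the elementary integral~\eqref{eq:information}. Finally, a finite-sample
lower bound shows that no valid confidence set has smaller order at any model in the
class. Not knowing the regime thus costs nothing in rate.

Section~\ref{sec:wls} defines the estimator and gives its uniform limit theory.
Section~\ref{sec:inference} constructs the confidence set and establishes its
optimality, and Section~\ref{sec:conclusion} concludes. The proofs are in the
Appendix.

\section{Weighted least-squares estimation}
\label{sec:wls}

Fix $p\geq1$ and $K\geq2$. Let $\cP_K$ be the class of models~\eqref{eq:model} whose
initial counts $X_0,\ldots,X_{1-p}$ are deterministic and at most $K$, and in which
each $Z\in\{\xi^{(1)},\ldots,\xi^{(p)},\varepsilon\}$ satisfies
\begin{equation}
\PP(Z=0)\geq1/K,\qquad \PP(Z=1)\geq1/K,\qquad \E Z^4\leq K.
\label{eq:class}
\end{equation}
The first two conditions keep every law away from degeneracy. Given any sequence
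$\eta_n\downarrow0$, put
\[
\cP_{K,n}:=\{\PP\in\cP_K:\varrho\leq1+\eta_n\}.
\]
None of the procedures below uses $K$ or $\eta_n$.

\subsection{The state-weighted estimator}

Let $\bx_k:=(X_k,\ldots,X_{k-p+1})\T$, let $\bar x_k$ be the average of its entries,
and set $\tx_k:=(1,\bx_k\T)\T$. With $w_k:=(1+\bar x_{k-1})^{-1}$, define
\[
(\widehat\mu_n,\widehat\alpha_n):=\arg\min_{(\mu,\alpha)\in\R\times\R^p}
\sum_{k=1}^nw_k(X_k-\mu-\alpha\T\bx_{k-1})^2 .
\]
For $p=1$ this is the estimator of \citet{ww1990}. Denote the residuals by
$\widehat M_k$. Let $\widehat s_n^{\,2}$ be the $(1,1)$ entry of the sandwich matrix
\[
Q_n^{-1}\Bigl(\sum_{k=1}^nw_k^2\widehat M_k^2\,\tx_{k-1}\tx_{k-1}\T\Bigr)Q_n^{-1},
\qquad Q_n:=\sum_{k=1}^nw_k\tx_{k-1}\tx_{k-1}\T .
\]
The $t$-statistic is $T_n(\mu_0):=(\widehat\mu_n-\mu_0)/\widehat s_n$. We set it to
zero if $Q_n$ is singular or $\widehat s_n=0$.

\subsection{Local parameters and limit laws}

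The memory length of the process within the sample, and its logarithm, are
\[
N:=\min\{n,|1-\varrho|^{-1}\},\qquad L:=\log(1+N).
\]
Define the local parameters
\[
c_n:=\frac{(\theta-1)L}{2},\qquad \kappa_n:=\frac{n(1-\varrho)^+}{mL},
\]
and the information scale
\begin{equation}
I_n:=\int_0^L\{L-t+n(1-\varrho)^+\}e^{(1-\theta)t}\,dt
=L^2\int_0^1(1-y+m\kappa_n)e^{-2c_ny}\,dy .
\label{eq:information}
\end{equation}

For $c\in\R$, let $\mathcal Y$ be Brownian motion with drift $c$, started at $0$ and
reflected in $[0,1]$:
\[
\mathcal Y_t=W_t+ct+\ell^0_t-\ell^1_t .
\]
Here $W$ is a standard Wiener process, and $\ell^j$ is continuous, starts at zero and
increases only when $\mathcal Y=j$. For $\kappa\geq0$, put
\[
\tau:=\inf\{t:\ell^1_t>\kappa\},\qquad
F_{c,\kappa}(z):=\PP\bigl(W_\tau/\sqrt\tau\leq z\bigr).
\]
Write $\Phi$ for the standard normal distribution function.

\begin{proposition}[The limit family]
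\label{prop:family}
\begin{enumerate}
\item[(i)] For $\omega\in\R$ and $s>0$, let $\varphi$ solve
\begin{equation}
\tfrac12\varphi''+(c+\mathrm i\omega)\varphi'-(s+\tfrac12\omega^2)\varphi=0,\qquad
\varphi(0)=1,\quad\varphi'(0)=0 .
\label{eq:ode}
\end{equation}
Then $\varphi(1)\neq0$ and
\begin{equation}
\E e^{\mathrm i\omega W_\tau-s\tau}
=\frac1{\varphi(1)}\exp\Bigl\{-\kappa\frac{\varphi'(1)}{\varphi(1)}\Bigr\}.
\label{eq:transform}
\end{equation}
\item[(ii)] Every $F_{c,\kappa}$ is continuous and differs from $\Phi$. The map
$(c,\kappa)\mapsto F_{c,\kappa}$ is continuous in the supremum norm.
\item[(iii)] $\|F_{c,\kappa}-\Phi\|_\infty\to0$ as $|c|+\kappa\to\infty$.
\end{enumerate}
\end{proposition}

Equation~\eqref{eq:ode} has constant coefficients, so \eqref{eq:transform} is
explicit. The member $F_{0,0}$ is the boundary law found by \citet{lu2026b}.

\subsection{The uniform limit}

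\begin{theorem}[Uniform approximation of the $t$-statistic]
\label{thm:main}
As $n\to\infty$,
\[
\sup_{\PP\in\cP_{K,n}}\ \sup_{z\in\R}
\bigl|\PP\{T_n(\mu)\leq z\}-F_{c_n,\kappa_n}(z)\bigr|\longrightarrow0 .
\]
Moreover, $I_n^{1/2}\widehat s_n$ and its reciprocal are asymptotically bounded in
probability, uniformly over $\cP_{K,n}$. In particular,
$\widehat\mu_n-\mu=\Op(I_n^{-1/2})$ uniformly over $\cP_{K,n}$.
\end{theorem}

By Proposition~\ref{prop:family}, $T_n(\mu)$ is asymptotically standard normal along
a sequence of models \emph{if and only if} $|c_n|+\kappa_n\to\infty$. The other
limits arise in the window
\begin{equation}
\theta-1=O(1/L),\qquad (1-\varrho)^+=O\{(\log n)/n\}.
\label{eq:window}
\end{equation}
All local-to-unity and mildly explosive sequences have $\kappa_n\to0$. The transition
to stationary behavior occurs at $\varrho=1-m\kappa(\log n)/n$, outside the customary
$1/n$ neighborhood.

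The limit has a simple interpretation. Inside the window, $\log(1+\bar x_k)/L$ moves
like a Brownian motion with drift $c_n$ when time is measured by accumulated weight.
Immigration reflects it at $0$, and mean reversion reflects it at $1$. Nearly all
calendar time passes near level $1$, so the end of the sample becomes an inverse local
time.

Table~\ref{tab:rates} evaluates~\eqref{eq:information} for fixed $\theta$. Since
$I_n\to\infty$ uniformly over $\cP_{K,n}$, the estimator is uniformly consistent,
also under mildly explosive roots. For $p=1$ and $\varrho=1$, the middle row gives the
rates of \citet{ww1990} and \citet{lu2026b}.

\begin{table}[ht]
\centering
\small
\caption{Order of the information $I_n$. The optimal estimation error is of order $I_n^{-1/2}$.}
\label{tab:rates}
\begin{tabular}{lccc}
\toprule
Regime & $\theta<1$ & $\theta=1$ & $\theta>1$\\
\midrule
Fixed $\varrho<1$ & $n$ & $n$ & $n$\\
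$\varrho\to1$, $n(1-\varrho)\to\infty$ & $n(1-\varrho)^\theta$ & $L^2+n(1-\varrho)L$ & $L+n(1-\varrho)$\\
$\varrho=1+O(1/n)$ & $n^{1-\theta}$ & $(\log n)^2$ & $\log n$\\
$\varrho\to1$, $n(\varrho-1)\to\infty$ & $(\varrho-1)^{\theta-1}$ & $L^2$ & $L$\\
Fixed $\varrho>1$ & $1$ & $1$ & $1$\\
\bottomrule
\end{tabular}
\end{table}

\section{Inference without a maintained regime}
\label{sec:inference}

\subsection{Nuisance calibration and uniform coverage}

The parameter $c_n$ cannot be estimated consistently (Remark~\ref{rem:c}). The
obstacle, however, is $\mu$ itself, and a null hypothesis specifies $\mu$. We therefore
recalibrate at each hypothesized value, as in the grid method of \citet{hansen1999}.

Compute $\widehat\varrho$, $\widehat m$ and $\widehat L$ from $\widehat\alpha_n$, and
let $\widehat\sigma^2:=n^{-1}\sum_{k=1}^nw_k\widehat M_k^2$. Set
\[
\widehat c(\mu_0):=\Bigl(\frac{\mu_0\widehat m}{\widehat\sigma^2}-\frac12\Bigr)\widehat L,
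\qquad
\widehat\kappa:=\frac{n(1-\widehat\varrho)^+}{\widehat m\widehat L},
\qquad
\Pi_n(\mu_0):=F_{\widehat c(\mu_0),\widehat\kappa}\{T_n(\mu_0)\}.
\]
For $\gamma\in(0,1)$, the confidence set is
\[
\mathcal C_n:=\{\mu_0>0:\gamma/2\leq\Pi_n(\mu_0)\leq1-\gamma/2\}.
\]
Call the fit regular if $Q_n$ is invertible, $\widehat s_n>0$ and $\widehat m>0$. For
an irregular fit, set $\Pi_n\equiv1/2$.

\begin{theorem}[Uniformly exact coverage]
\label{thm:coverage}
The fit is regular with probability tending to one, and $\Pi_n(\mu)$ converges in law
to the uniform distribution on $[0,1]$, both uniformly over $\cP_{K,n}$. Hence
\[
\sup_{\PP\in\cP_{K,n}}\bigl|\PP(\mu\in\mathcal C_n)-(1-\gamma)\bigr|\longrightarrow0 .
\]
There is a finite $q_\gamma$, depending only on $\gamma$, such that
$\mathcal C_n\subset[\widehat\mu_n-q_\gamma\widehat s_n,\widehat\mu_n+q_\gamma\widehat s_n]$
for every regular fit. Thus $\diam\mathcal C_n=\Op(I_n^{-1/2})$ uniformly over
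$\cP_{K,n}$.
\end{theorem}

One-sided confidence sets are obtained in the same way. If $\mathcal C_n$ is
disconnected, its convex hull is an interval with the same diameter and at least the
same coverage. Near the unit root, the result carries over to the drift.

\begin{coro}[Long-run drift]
\label{cor:drift}
The probability that $g\in\mathcal C_n/\widehat m$ tends to $1-\gamma$, uniformly over
the models in $\cP_K$ with $|\varrho-1|\leq\eta_n$.
\end{coro}

\subsection{Optimality}

The next bound holds at every model in $\cP_K$ and for every sample size.

\begin{theorem}[Local lower bound]
\label{thm:lower}
There are $t_0,C>0$, depending only on $(p,K)$, with the following property. For all
$n\geq1$, $\PP\in\cP_K$ and $t\in(0,t_0]$, there is a model $\PP'\in\cP_{2K}$, with the
same offspring laws and initial counts as $\PP$ and with intercept
$\mu'=\mu+tI_n^{-1/2}$, for which:
\begin{enumerate}
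\item[(i)] every confidence set $\mathcal C$ based on $X_1,\ldots,X_n$ with coverage at
least $1-\gamma$ under $\PP$ and $\PP'$ satisfies
\[
\PP\bigl(\diam\mathcal C\geq tI_n^{-1/2}\bigr)\geq1-2\gamma-Ct;
\]
\item[(ii)] under $\PP$ or under $\PP'$, any given estimator misses the intercept by at
least $tI_n^{-1/2}/2$ with probability at least $(1-Ct)/2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:coverage} also holds with $2K$ in place of $K$. For $\gamma<1/2$, the
set $\mathcal C_n$ therefore has the optimal order along every sequence in $\cP_{K,n}$,
even against competitors that know the offspring laws. If $\varrho$ stays above a
constant greater than one, then $I_n$ is bounded and valid confidence sets cannot
shrink. This agrees with the nonexistence of consistent estimators found by
\citet{ww1990} for $p=1$. The restriction $\varrho\leq1+o(1)$ is thus necessary.

\begin{rem}
\label{rem:c}
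In the window~\eqref{eq:window}, $I_n$ is of order $L^2$. The values of $c_n$ under
$\PP$ and $\PP'$ then differ by an amount of order $t$. By part~(ii), no estimator of
$c_n$ is uniformly consistent.
\end{rem}

\section{Conclusion}
\label{sec:conclusion}

Inference on the intercept of a generalized INAR($p$) process does not require a
decision about the unit root or about recurrence. One $t$-statistic, calibrated with a
two-parameter family of laws, gives uniformly exact asymptotic coverage and optimal
order of length throughout the range in which the intercept can be estimated
consistently.

The optimality concerns orders and not constants, and the class~\eqref{eq:class}
excludes vanishing lag coefficients. The coverage statement is asymptotic. We give no
rate for the coverage error, which may decay only logarithmically near the unit root,
and we have not examined finite-sample performance numerically.

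\appendix
\numberwithin{equation}{section}

\section{Preliminary results}

Positive constants $C$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$,
depend only on $(p,K)$. In arguments along a given sequence of models, they may also
depend on that sequence and on fixed auxiliary arguments. We write
$Z_n\asymp_{\PP}z_n$ if $Z_n/z_n$ and $z_n/Z_n$ are both $\Op(1)$. Conditioning on the
counts up to time $k-1$ is denoted by $\E_{k-1}$ and $\PP_{k-1}$, and $\E^{\bx}$ refers
to the initial state $\bx$. Sums without limits run over $1\leq k\leq n$.

Put $M_k:=X_k-\mu-\alpha\T\bx_{k-1}$. By~\eqref{eq:class}, all the means and variances
in the model, and hence $\theta$, lie in $[1/C,C]$. Therefore
\begin{equation}
h_k:=\E_{k-1}M_k^2=\Var\varepsilon+\sum_{i=1}^p\sigma_i^2X_{k-i}\asymp w_k^{-1},
\qquad \E_{k-1}M_k^4\lesssim w_k^{-2}.
\label{eq:moments}
\end{equation}
We use the sums
\[
J_n:=\sum w_k,\qquad S_n:=\sum w_kM_k,\qquad V_n:=\sum w_k^2h_k\asymp J_n .
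\]

Let $A$ be the companion matrix with first row $\alpha\T$, so that
$\bx_k=A\bx_{k-1}+(\mu+M_k)\mathbf e_1$. It is primitive, and its Perron root $r$ solves
$\sum_i\alpha_ir^{-i}=1$. Set
\[
\lambda:=r-1,\qquad \Lambda:=n(1-r)^+,\qquad a:=\frac{\sigma^2}{2m^2},\qquad
b_k:=\sum_{j=0}^{k-1}r^j .
\]
Then $\lambda$ has the sign and order of $\varrho-1$, and
$\lambda=(\varrho-1)/m+O\{(\varrho-1)^2\}$. In particular, $|\lambda|\lesssim1/N$.

Let $v$ and $u$ be the right and left Perron vectors, scaled so that the entries of $v$
have average one and $u\T v=1$. Explicitly, $v_i=v_1r^{1-i}$ and
$u_i=u_1\sum_{j\geq i}\alpha_jr^{i-j-1}$. Hence
\[
u_i\asymp1,\qquad v_i=1+O(|\lambda|),\qquad u_1=m^{-1}+O(|\lambda|),\qquad
u_1\mu=a\theta+O(|\lambda|).
\]
As \citet{bip2014} and LI do for $p=2$, we separate a persistent and a stable
component. Put $U_k:=u\T\bx_k$, $D_k:=\bx_k-U_kv\in u^\perp$, $R:=A-rvu\T$ and
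$d:=\mathbf e_1-u_1v$. Then
\begin{equation}
U_k=rU_{k-1}+u_1(\mu+M_k),\qquad D_k=RD_{k-1}+(\mu+M_k)d .
\label{eq:recursions}
\end{equation}
For $p=1$, all terms involving $D_k$ vanish.

Call a model \emph{near-critical} if $|\lambda|\leq\lambda_0$, where
$\lambda_0=\lambda_0(p,K)>0$ is small and is decreased finitely many times below. The
coefficients range over a compact set, so there is $\beta<1$ such that
$|R^j|\lesssim\beta^j$ for all near-critical models. The norm
$\|z\|:=\sup_{j\geq0}\beta^{-j}|R^jz|$ is then uniformly equivalent to $|z|$, and
$\|Rz\|\leq\beta\|z\|$. Since $\bar x_k=U_k+O(|D_k|)$, we have
\begin{equation}
\begin{gathered}
1+U_{k-1}\asymp w_k^{-1},\qquad |D_k|\lesssim U_k,\qquad
w_kU_{k-1}=1+O\{w_k(1+|D_{k-1}|)\},\\
w_kh_k=\sigma^2+O\{w_k(1+|D_{k-1}|)+|\lambda|\}.
\end{gathered}
\label{eq:compare}
\end{equation}
Iterating~\eqref{eq:recursions} and using $r^{k-j}b_j\leq b_k$ gives
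\begin{equation}
\E U_k\lesssim1+b_k,\qquad \E U_k^2\lesssim(1+b_k)^2 .
\label{eq:Umoments}
\end{equation}

Independent nonnegative variables $Z_i$ satisfy
$\PP\{\sum_i(Z_i-\E Z_i)\leq-t\}\leq\exp\{-t^2/(2\sum_i\E Z_i^2)\}$. Applied to the
summands of $X_k$, this shows that for $\eta\in(0,1)$ and $|\lambda|\leq\eta/2$,
\begin{equation}
\PP_{k-1}\{1+U_k<(1-\eta)(1+U_{k-1})\}\leq\exp\{-\eta^2/(Cw_k)\}.
\label{eq:drop}
\end{equation}

\section{Auxiliary weighted-sum estimates}

Models in this section are near-critical unless stated otherwise. The first two lemmas
are uniform counterparts of generating-function and harmonic-moment estimates known for
a fixed critical process with $p=1$; see \citet{ww1989} and \citet{lz2021}.

\begin{lemma}
\label{lem:laplace}
There is $s_0>0$ such that, for $0<s\leq s_0$ and $k\geq0$,
\[
(1+sb_k)^{-\theta-C|\lambda|}\lesssim\E e^{-sU_k}\lesssim(1+sb_k)^{-\theta+C|\lambda|}.
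\]
\end{lemma}

\begin{proof}
For small $t\geq0$,
\[
\psi_i(t):=-\log\E e^{-t\xi^{(i)}}=\alpha_it-\tfrac12\sigma_i^2t^2+O(t^3),\qquad
\psi_0(t):=-\log\E e^{-t\varepsilon}=\mu t+O(t^2).
\]
Define an order-preserving map on $\R_+^p$ by $\Psi(\mathbf t)_i:=\psi_i(t_1)+t_{i+1}$,
where $t_{p+1}:=0$. Successive conditioning gives
\begin{equation}
-\log\E e^{-\mathbf t\T\bx_k}
=\Psi^k(\mathbf t)\T\bx_0+\sum_{j=0}^{k-1}\psi_0\{\Psi^j(\mathbf t)_1\}.
\label{eq:affine}
\end{equation}

We compare the orbits of $\Psi$ with scalar orbits. Let
$\varsigma:=(\sigma_1^2,\ldots,\sigma_p^2)\T$ and
$a':=u_1^2\varsigma\T v/2=a+O(|\lambda|)$. The vector $u_1^2\varsigma/2-a'u$ lies in
$v^\perp$, and $A\T$ acts on $v^\perp$ as $R\T$. Hence
$(A\T-r^2\mathrm{Id})\widetilde u=u_1^2\varsigma/2-a'u$ has a bounded solution
$\widetilde u$. The curve $\chi(s):=su+s^2\widetilde u$ then satisfies
$\Psi\{\chi(s)\}=\chi(rs-a's^2)+O(s^3)$. Near zero, $\chi'\geq u/2$ coordinatewise, so
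\[
\chi\{f_-(s)\}\leq\Psi\{\chi(s)\}\leq\chi\{f_+(s)\},\qquad f_\pm(s):=rs-a's^2\pm Cs^3 .
\]
Choose $s_1$ small, and then $\lambda_0$ small, so that this holds on $(0,s_1]$, both
maps $f_\pm$ send $(0,s_1]$ into itself, and $rs-f_\pm(s)\asymp s^2$ there. By
induction, $\Psi^j\{\chi(s)\}$ lies between $\chi\{f_-^j(s)\}$ and $\chi\{f_+^j(s)\}$.

Let $(t_j)$ be either scalar orbit, with $t_0=s$. Since $1/t_{j+1}-1/(rt_j)\asymp1$,
\[
r^j/t_j\asymp1/s+b_j,\qquad\text{and hence}\qquad t_j\lesssim(1+j)^{-1}+\lambda^+ .
\]
It follows that $\sum_{j<k}t_j^2\lesssim1+|\lambda|\sum_{j<k}t_j$. Summing
$\log\{t_{j+1}/(rt_j)\}=-(a'/r)t_j+O(t_j^2)$ now yields
\[
\sum_{j<k}t_j=\{a^{-1}+O(|\lambda|)\}\log(1+sb_k)+O(1).
\]
Because $u_1\mu=a\theta+O(|\lambda|)$, the value of~\eqref{eq:affine} at
$\mathbf t=\chi(s)$ is $\{\theta+O(|\lambda|)\}\log(1+sb_k)+O(1)$. Finally,
$\chi(s/2)\leq su\leq\chi(2s)$ for small $s$.
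\end{proof}

Let $n_*:=n$ if $r\leq1$ and $n_*:=\lfloor N\rfloor$ if $r>1$. Thus
$n_*/N\lesssim1+\Lambda$. Put $G(t):=\int_0^1(1+st)^{-\theta}ds$, so that
\begin{equation}
tG(t)=\int_0^{\log(1+t)}e^{(1-\theta)s}\,ds .
\label{eq:G}
\end{equation}

\begin{lemma}
\label{lem:information}
For near-critical models,
\begin{align}
&\E w_k\asymp G(k\wedge N),\quad
\E w_k^{5/4}\lesssim(k\wedge N)^{-\min(\theta,9/8)}&&(k\leq n_*),\label{eq:early}\\
&\E w_k\lesssim e^{-k/(CN)}G(N)&&(n_*<k\leq n),\label{eq:late}\\
&\PP(U_k\leq xb_k)\lesssim(x+1/b_k)^{\theta/2}&&(x>0,\ k\geq1),\label{eq:small}
\end{align}
and $\E J_n\asymp I_n\lesssim nN^{-1/C}$. For every model in $\cP_K$, we have
$\E J_n\lesssim I_n$ and $I_n\gtrsim L+\Lambda\gtrsim1$.
\end{lemma}

\begin{proof}
For $q\in\{1,5/4\}$ we have $w_k^q\asymp\int_0^{s_0}s^{q-1}e^{-sU_{k-1}}ds$. If
$1\leq k\leq n_*$, then $b_k\asymp k\wedge N$ and $|\lambda|\log(1+b_k)\lesssim1$.
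Lemma~\ref{lem:laplace} gives~\eqref{eq:early}.

If $n_*<k\leq n$, then $\lambda\asymp1/N$ and $b_{k-1}\gtrsim Ne^{k/(CN)}$. Let
$\theta':=\theta-C\lambda\geq\theta/2$. Splitting the integral at $s=1/N$ shows that
\[
\int_0^1(1+stN)^{-\theta'}ds\lesssim t^{-\min(\theta',1/2)}G(N),\qquad t\geq1 .
\]
This proves~\eqref{eq:late}. For~\eqref{eq:small}, apply Markov's inequality to
$e^{-sU_k}$ with $s=\min\{s_0,1/(xb_k)\}$.

By~\eqref{eq:G} and the monotonicity of $G$,
\[
\sum_{k\leq N}G(k)\asymp\int_0^L(L-s)e^{(1-\theta)s}ds,\qquad
\sum_{k\leq N}G(k)\gtrsim NG(N)=\int_0^Le^{(1-\theta)s}ds .
\]
If $r\leq1$, then $n/N=\max\{1,n(1-\varrho)\}$. If $r>1$, the terms in~\eqref{eq:late}
sum to $O\{NG(N)\}$. In both cases $\E J_n\asymp I_n$. The bound
$G(t)\lesssim t^{-\min(\theta,1/2)}$ gives $I_n\lesssim nN^{-1/C}$.

For any model, restricting the first integral in~\eqref{eq:information} to
$t\leq\min(1,L/2)$ gives $I_n\gtrsim L+\Lambda\gtrsim1$. If $\lambda<-\lambda_0$, then
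$J_n\leq n\lesssim I_n$. If $\lambda>\lambda_0$, keep each child independently with
probability $(1+\eta)/\varrho$. For a small constant $\eta=\eta(p,K)>0$, this produces a
smaller process that is near-critical in $\cP_{pK^2}$ and has persistence $1+\eta$. Its
weights dominate the original ones and its information is bounded. Hence
$\E J_n\lesssim1\lesssim I_n$.
\end{proof}

The next lemma allows $|D_{k-1}|$ to be replaced by $w_k^{-1/2}$ in expected sums.

\begin{lemma}
\label{lem:stable}
Let $1\leq q\leq4$ and $0\leq j\leq2$. For every initial state $\bx\in\mathbb Z_+^p$ and
every bounded stopping time $\zeta$,
\[
\E^{\bx}\sum_{k\leq\zeta}w_k^j|D_{k-1}|^q
\lesssim w_1^j|D_0|^q+\E^{\bx}\sum_{k\leq\zeta}w_k^{j-q/2}.
\]
For initial counts at most $K$, also $\sup_k\E(w_k^{q/2}|D_{k-1}|^q)\lesssim1$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $\beta':=\beta(1+\eta)(1-\eta)^{-2}<1$, and let
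$Z_k:=\|D_k\|^q(1+U_k)^{-j}$. By~\eqref{eq:recursions},
\[
\|D_k\|^q\leq(1+\eta)\beta\|D_{k-1}\|^q+C(1+|M_k|^q).
\]
We use this bound outside the event in~\eqref{eq:drop}. On that event,
$Z_k\lesssim w_k^{-q}$. Together with~\eqref{eq:moments} and~\eqref{eq:drop}, this gives
$\E_{k-1}Z_k\leq\beta'Z_{k-1}+Cw_k^{j-q/2}$. Summing up to $\zeta$ proves the first
claim. Iterating with $j=q/2$ proves the second.
\end{proof}

Put $Y_k:=\log(1+U_k)$, $\Delta Y_k:=Y_k-Y_{k-1}$ and
$e_k:=w_k^{3/2}+w_k^2|D_{k-1}|+\lambda^2$.

\begin{lemma}
\label{lem:log}
From every initial state,
\[
\E_{k-1}\Delta Y_k=a(\theta-1)w_k+\lambda+O(e_k),\qquad
\E_{k-1}\bigl(|\Delta Y_k|^3+|w_kM_k|^3\bigr)\lesssim e_k .
\]
Each of $(\Delta Y_k)^2$, $\Delta Y_k\,w_kM_k/m$ and $(w_kM_k/m)^2$ has conditional mean
$2aw_k+O(e_k)$.
\end{lemma}

\begin{proof}
Let $y:=(1+U_{k-1})^{-1}=w_k+O(w_k^2|D_{k-1}|)$. Then $\Delta Y_k=\log(1+Z)$, where
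$Z=\lambda+(u_1\mu-\lambda)y+u_1yM_k$. By~\eqref{eq:moments}, \eqref{eq:compare} and
$|\lambda|w_k\leq e_k$,
\[
\E_{k-1}Z=\lambda+a\theta w_k+O(e_k),\qquad
\E_{k-1}\bigl(|Z|^3+|w_kM_k|^3\bigr)\lesssim e_k .
\]
Likewise, $Z^2$, $Zw_kM_k/m$ and $(w_kM_k/m)^2$ have conditional mean $2aw_k+O(e_k)$.
On $\{Z\geq-1/2\}$ we have $|\Delta Y_k|\lesssim|Z|$, $|\Delta Y_k-Z|\lesssim Z^2$ and
$|\Delta Y_k-Z+Z^2/2|\lesssim|Z|^3$. On the complement, $Z$ and $w_kM_k$ are bounded
and $|\Delta Y_k|\leq Y_{k-1}$. By~\eqref{eq:drop}, the complement contributes
$O(w_k^{3/2})$ to each moment.
\end{proof}

\section{Reduction to the intercept score}

Consider a sequence of models with $n\to\infty$ and $\lambda\to0$. Then $N\to\infty$,
$I_n\to\infty$ and $I_n=o(n)$. Assume that the bounded sequence $\Lambda/I_n$ converges,
and define
\[
\pi:=\begin{cases}0,&\Lambda/I_n\to0,\\ (1-r)/(a\theta),&\text{otherwise},\end{cases}
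\qquad z_k:=1-\pi U_{k-1}.
\]
In the second case, $r<1$, $\pi\asymp1/N$ and $I_n\asymp\Lambda\asymp n/N\to\infty$. Put
\[
S_n^\circ:=\sum w_kz_kM_k,\qquad V_n^\circ:=\sum w_k^2z_k^2h_k .
\]
By~\eqref{eq:moments} and~\eqref{eq:Umoments},
\begin{equation}
\E V_n^\circ\lesssim I_n+\pi^2nN\lesssim I_n,\qquad
\E\sum(w_kz_kM_k)^4\lesssim I_n+\pi^4nN^2\lesssim I_n .
\label{eq:lyapunov}
\end{equation}
Write $\langle f,f'\rangle:=\sum w_kf_kf'_k$ and $\|f\|_w^2:=\langle f,f\rangle$. In this
notation, $U$, $D$ and $\bx$ stand for the lagged sequences $U_{k-1}$, $D_{k-1}$ and
$\bx_{k-1}$.

\begin{lemma}
\label{lem:design}
Let $B_n:=\sum b_{k-1}$ and
$\mathbf q_k:=(U_{k-1}/\|U\|_w,\,D_{k-1}/\sqrt n)\in\R\times u^\perp$. Then
\begin{gather}
\|U\|_w^2\asymp_{\PP}B_n\gtrsim nN,\qquad n^{-1}\|M\|_w^2=\sigma^2+\Op(N^{-1/C}),
\label{eq:design1}\\
\langle\mathbf q,\mathbf q\T\rangle=\diag(1,\Gamma)+\op(1),\qquad
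\langle\mathbf q,M\rangle=\Op(1),\qquad
\langle\mathbf q,z\rangle=\op(I_n^{1/2}),
\label{eq:design2}
\end{gather}
where the eigenvalues of $\Gamma$ on $u^\perp$ lie in $[1/C,C]$. Moreover,
\begin{equation}
\|z\|_w^2=J_n-\pi n+\op(I_n).
\label{eq:znorm}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Persistent component.} We have $B_n\asymp nN$ for $r\leq1$ and $B_n\gtrsim n^2$
for $r>1$. Also $\E\|U\|_w^2\lesssim B_n$ and $\|U\|_w^2\gtrsim\sum U_{k-1}-n$.
By~\eqref{eq:small} and $B_n/n\to\infty$,
\[
\E\Bigl[B_n^{-1}\sum b_{k-1}\mathbf 1\{U_{k-1}\leq xb_{k-1}\}\Bigr]\lesssim x^{\theta/2}+o(1).
\]
Hence $\sum U_{k-1}\geq xB_n/2$ with probability at least $1-Cx^{\theta/2}-o(1)$. This
proves the first part of~\eqref{eq:design1}. Lemmas~\ref{lem:information}
and~\ref{lem:stable} give
\begin{equation}
\E\sum w_k(1+|D_{k-1}|)\lesssim\E\sum w_k^{1/2}\lesssim(nI_n)^{1/2}\lesssim nN^{-1/C}.
\label{eq:half}
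\end{equation}
The martingale $\sum w_k(M_k^2-h_k)$ has variance $O(n)$, so \eqref{eq:compare} gives
the second part.

\emph{Stable component.} Let $\delta_k:=w_k/w_{k+1}-1=w_k(\bar x_k-\bar x_{k-1})$. Then
$|\delta_k|\lesssim|\lambda|+w_k(1+|M_k|+|D_{k-1}|)$, and Lemma~\ref{lem:stable} gives
$\E\sum\delta_k^2\lesssim n\lambda^2+I_n=o(n)$. It also gives
$\E\sum w_{k+1}^2|D_k|^2\lesssim I_n$ and $\E\sum w_{k+1}^2|D_k|^4\lesssim n$. Since
$w_k=w_{k+1}(1+\delta_k)$, the Cauchy--Schwarz inequality yields
\[
\sum w_kD_k=\langle D,1\rangle+\op\{(nI_n)^{1/2}\},\qquad
\sum w_kD_kD_k\T=\langle D,D\T\rangle+\op(n).
\]
Insert~\eqref{eq:recursions} on the left-hand sides. The first identity becomes
\[
(\mathrm{Id}-R)\langle D,1\rangle=(\mu J_n+S_n)d+\op\{(nI_n)^{1/2}\},
\]
so $\langle D,1\rangle=\op\{(nI_n)^{1/2}\}$. The martingale $\langle D,M\rangle$ has
second moment $O(n)$. The second identity therefore becomes
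\[
\langle D,D\T\rangle-R\langle D,D\T\rangle R\T=n\sigma^2dd\T+\op(n).
\]
Hence $\langle D,D\T\rangle/n=\Gamma+\op(1)$, where
$\Gamma:=\sigma^2\sum_{j\geq0}R^jd(R^jd)\T$. The vectors
$R^jd=(\mathrm{Id}-vu\T)A^j\mathbf e_1$ span $u^\perp$, because
$\mathbf e_1,\ldots,A^{p-1}\mathbf e_1$ is a basis of $\R^p$. The eigenvalue bounds
follow by compactness.

\emph{Cross terms.} By~\eqref{eq:compare} and Lemma~\ref{lem:stable},
$\langle U,D\rangle=\sum D_{k-1}+\Op(n)$. Also
\[
(\mathrm{Id}-R)\sum D_{k-1}=D_0-D_n+\Bigl(n\mu+\sum M_k\Bigr)d=\Op(n+B_n^{1/2}).
\]
Thus $\langle U,D\rangle=\op\{(nB_n)^{1/2}\}$, which completes the first assertion
of~\eqref{eq:design2}. The second follows from $\E\langle U,M\rangle^2\lesssim B_n$ and
the bound on $\langle D,M\rangle$.

If $\pi=0$, then
$\langle U,z\rangle/\|U\|_w=\Op(nB_n^{-1/2})=\Op\{(1+\Lambda)^{1/2}\}=\op(I_n^{1/2})$,
and \eqref{eq:znorm} is trivial. If $\pi\neq0$, summing~\eqref{eq:recursions} gives
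\[
(1-r)\sum U_{k-1}=nu_1\mu+\Op\{(nN)^{1/2}\}=na\theta+\op(n).
\]
By~\eqref{eq:compare} and Lemma~\ref{lem:stable},
$\|U\|_w^2=\sum U_{k-1}+\Op(nN^{1/2})$. Hence $\pi\|U\|_w^2=n+\op(n)$, while
$\langle U,1\rangle=n+\op(n)$ by~\eqref{eq:half}. This gives~\eqref{eq:znorm} and
$\langle U,z\rangle/\|U\|_w=\op\{(n/N)^{1/2}\}=\op(I_n^{1/2})$. In both cases
$\langle D,z\rangle=\langle D,1\rangle-\pi\langle D,U\rangle=\op\{(nI_n)^{1/2}\}$.
\end{proof}

\begin{lemma}
\label{lem:reduction}
Suppose that $I_n/V_n^\circ=\Op(1)$. Then $Q_n$ is invertible with probability tending
to one, and
\begin{gather}
T_n(\mu)=S_n^\circ/(V_n^\circ)^{1/2}+\op(1),\qquad \widehat s_n\asymp_{\PP}I_n^{-1/2},
\label{eq:reduction}\\
\widehat m-m=\Op(n^{-1/2}),\qquad \widehat\varrho-\varrho=\Op\{(nN)^{-1/2}\},\qquad
\widehat\sigma^2-\sigma^2=\Op(N^{-1/C}).
\label{eq:nuisance}
\end{gather}
\end{lemma}

\begin{proof}
Let $\widehat z$ be the residual of the weighted regression of the constant $1$ on
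$\bx$. It is also the residual of $z$ on $\mathbf q$. By~\eqref{eq:design2},
$\widehat z=z-\mathbf c\T\mathbf q$ with $\mathbf c=\op(I_n^{1/2})$. As
$\|z\|_w^2\asymp V_n^\circ\asymp_{\PP}I_n$, we obtain
$\|\widehat z\|_w^2\asymp_{\PP}I_n$ and
$\langle\widehat z,M\rangle=S_n^\circ+\op(I_n^{1/2})$. In particular, $Q_n$ is
invertible with probability tending to one. Partitioned regression gives
\[
\widehat\mu_n-\mu=\frac{\langle\widehat z,M\rangle}{\|\widehat z\|_w^2}=\Op(I_n^{-1/2}),
\qquad
\widehat s_n^{\,2}=\frac{\sum(w_k\widehat z_k\widehat M_k)^2}{\|\widehat z\|_w^4}.
\]
The sequence $M-\widehat M$ is the projection of $M$ on the span of $\mathbf q$ and
$\widehat z$, so $\|M-\widehat M\|_w=\Op(1)$.

By~\eqref{eq:moments}, \eqref{eq:design1} and Lemma~\ref{lem:stable},
$\sum w_k^2|\mathbf q_k|^2M_k^2=\Op(1)$. Therefore
\[
\sum w_k^2(\widehat z_k-z_k)^2M_k^2=\op(I_n).
\]
Moreover, by~\eqref{eq:Umoments},
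\[
\max_{k\leq n}w_k\widehat z_k^{\,2}
\lesssim1+\pi^2\Bigl(\sum U_{k-1}^2\Bigr)^{1/2}+\|\widehat z-z\|_w^2=\op(I_n),
\]
so $\sum w_k^2\widehat z_k^{\,2}(\widehat M_k-M_k)^2=\op(I_n)$. Finally,
\eqref{eq:lyapunov} gives $\sum(w_kz_kM_k)^2=V_n^\circ+\Op(I_n^{1/2})$. The triangle
inequality in $\R^n$ now yields
$\sum(w_k\widehat z_k\widehat M_k)^2=V_n^\circ+\op(I_n)$, which
proves~\eqref{eq:reduction}.

Since $(\widehat\alpha_n-\alpha)\T\bx=M-\widehat M-(\widehat\mu_n-\mu)$, this sequence
has weighted norm $\Op(1)$. By~\eqref{eq:design1} and~\eqref{eq:design2},
$(\widehat\alpha_n-\alpha)\T v=\Op(B_n^{-1/2})$ and
$\widehat\alpha_n-\alpha=\Op(n^{-1/2})$. As $v_i=1+O(1/N)$, the first two parts
of~\eqref{eq:nuisance} follow. The third follows from
$\|\widehat M\|_w^2=\|M\|_w^2-\|M-\widehat M\|_w^2$ and~\eqref{eq:design1}.
\end{proof}

\section{Proof of Proposition~\ref{prop:family}(i) and (ii)}

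\begin{proof}
The time $\tau$ is almost surely positive and finite, with $\mathcal Y_\tau=1$ and
$\ell^1_\tau=\kappa$. By It\^o's formula and~\eqref{eq:ode},
$\varphi(\mathcal Y_t)e^{\mathrm i\omega W_t-st}$ is a bounded martingale until
$\mathcal Y$ first reaches $1$. Optional stopping at that time shows that
$\varphi(1)\neq0$. After multiplication by $\exp\{\ell^1_t\varphi'(1)/\varphi(1)\}$, the
process is a bounded martingale up to $\tau$. This proves~\eqref{eq:transform}.

We next exclude atoms. By Girsanov's theorem, the law of $(W_\tau+c\tau,\tau)$ under
drift $c$ is absolutely continuous with respect to the law of $(W_\tau,\tau)$ under
drift zero. It thus suffices to show, under drift zero, that
$\PP(W_\tau=c\tau+z\sqrt\tau)=0$ for all $c$ and $z$. Here
$W_\tau=1+\kappa-\ell^0_\tau$. Let $\tau'$ be the time between the first visit to $1$
and the preceding visit to $0$. By Brownian excursion theory
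\citep[Chapter~XII]{ry1999} and the strong Markov property, $\tau'$ is independent of
$(\tau-\tau',\ell^0_\tau)$ and has the continuous law of a hitting time of a
three-dimensional Bessel process. Given $W_\tau$, the equation has at most two solutions
$\tau$, unless $c=z=W_\tau=0$. Finally, $\PP(W_\tau=0)=0$, because the value of $\ell^0$
at the first visit to $1$ is exponential and independent of its later increments. Hence
$F_{c,\kappa}$ is continuous. Continuity in $(c,\kappa)$ follows
from~\eqref{eq:transform} and P\'olya's theorem.

Let $\mathcal L$ denote the right-hand side of~\eqref{eq:transform}. At $\omega=0$, the
function $f:=\varphi'/\varphi$ solves $f'=2s-2cf-f^2$ with $f(0)=0$, and is positive on
$(0,1]$. Its derivative in $c$ solves $(\partial_cf)'=-2f-2(c+f)\partial_cf$ with zero
initial value, and is therefore negative on $(0,1]$. Since
$\mathcal L=\exp\{-\int_0^1f-\kappa f(1)\}$, we get $\partial_c\mathcal L>0$ at
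$\omega=0$. Also, $\mathcal L$ is an analytic function of $c+\mathrm i\omega$ and
$s+\omega^2/2$, so $\partial_\omega\mathcal L=\mathrm i\,\partial_c\mathcal L$ at
$\omega=0$.

Suppose that $W_\tau/\sqrt\tau$ were standard normal. Then $W_\tau e^{-s\tau}$ would be
integrable, with mean $\partial_c\mathcal L>0$ for each $s>0$. Fubini's theorem would
give the contradiction
\[
0=\E\frac{W_\tau}{\sqrt\tau}\,\int_0^\infty s^{-1/2}e^{-s}\,ds
=\int_0^\infty s^{-1/2}\,\E(W_\tau e^{-s\tau})\,ds>0 .\qedhere
\]
\end{proof}

\section{Limits along sequences of models}

\begin{proposition}
\label{prop:sequences}
Consider models in $\cP_K$, indexed by an increasing sequence of sample sizes, such that
$\limsup\varrho\leq1$, $c_n\to c\in[-\infty,\infty]$ and
$\kappa_n\to\kappa\in[0,\infty]$. Then $\widehat s_n\asymp_{\PP}I_n^{-1/2}$. Moreover,
$T_n(\mu)$ converges in law to $F_{c,\kappa}$ if $|c|+\kappa<\infty$, and to $\Phi$
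otherwise.
\end{proposition}

By passing to subsequences, we may assume that $\varrho$ and $\Lambda/I_n$ converge and
that $\lambda$ has constant sign. The four cases below are then exhaustive. In the last
three, $\lambda\to0$, and by Lemma~\ref{lem:reduction} it suffices to show that
$I_n/V_n^\circ=\Op(1)$ and to find the limit of $S_n^\circ/(V_n^\circ)^{1/2}$.

\subsection{The case $\lim\varrho<1$}
\label{app:stationary}

\begin{proof}
Here $I_n\asymp n$, $\kappa=\infty$ and $\sup_k\E|\bx_k|^2\lesssim1$. Each entry of
$w_k\tx_{k-1}\tx_{k-1}\T$ and of $w_k^2h_k\tx_{k-1}\tx_{k-1}\T$ is a uniformly Lipschitz
function $f$ of $\bx_{k-1}$. Two copies of the process driven by the same offspring and
innovation variables satisfy $\E|X_k-X_k'|\leq\sum_i\alpha_i\E|X_{k-i}-X'_{k-i}|$. The
Lipschitz constant of $\bx\mapsto\E^{\bx}f(\bx_j)$ therefore decays geometrically in
$j$, and so does $\Cov\{f(\bx_k),f(\bx_{k+j})\}$, uniformly in $k$. Thus $Q_n$ and
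$\Omega_n:=\sum w_k^2h_k\tx_{k-1}\tx_{k-1}\T$ differ from their means by $\Op(\sqrt n)$.

By~\eqref{eq:class} and the moment bound, for $k\geq p$ the chain is in each of the
states $0,\mathbf e_1,\ldots,\mathbf e_p$ with probability at least $1/C$. The
eigenvalues of $\E Q_n/n$ and $\E\Omega_n/n$ consequently lie in $[1/C,C]$ for large
$n$, and we may assume that both matrices converge. Since
$\E|w_k\tx_{k-1}M_k|^4\lesssim1$, the martingale central limit theorem
\citep[Corollary~3.1]{hh1980} applies to the score. The estimator is therefore
asymptotically normal at rate $\sqrt n$, with covariance
$\lim nQ_n^{-1}\Omega_nQ_n^{-1}$.

The same fourth-moment bound gives
$\sum w_k^2M_k^2\tx_{k-1}\tx_{k-1}\T=\Omega_n+\Op(\sqrt n)$. Replacing $M_k$ by
$\widehat M_k$ changes this sum by $\op(n)$, because $|w_k\tx_{k-1}|\lesssim1$ and
$\sum(\widehat M_k-M_k)^2=\Op(1)$. The sandwich estimator is thus consistent.
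\end{proof}

\subsection{The case $\varrho\to1$, $c=\infty$}

\begin{proof}
We show that the accumulated weight concentrates, as it does for a fixed transient
critical process \citep[Lemma~2.4]{ww1990}. Let $H:=L+\Lambda$ and
$\eta:=\min(\theta-1,1/8)$. Then $\eta L\to\infty$ and
$I_n\asymp H/(\theta-1)=o(H^2)$. By Lemma~\ref{lem:stable} and~\eqref{eq:early},
\[
\E\sum_{k\leq n_*}e_k\lesssim\eta^{-1}+(n_*/N)N^{-\eta}+n_*\lambda^2=o(H).
\]
Summing the expansion in Lemma~\ref{lem:log} gives
\[
Y_{n_*}-Y_0=a(\theta-1)J_{n_*}+n_*\lambda+\op(H),
\]
because the martingale part has variance $O(I_n)$. By~\eqref{eq:Umoments}
and~\eqref{eq:small}, $Y_{n_*}=L+\Op(1)$. Also $n_*\lambda=-\Lambda+O(1)$.
By~\eqref{eq:late}, $\E(J_n-J_{n_*})\lesssim NG(N)\leq1/(\theta-1)=o(I_n)$. Hence
\[
J_n=\frac{H}{a(\theta-1)}+\op(I_n).
\]

By~\eqref{eq:compare},
\[
\bigl|V_n^\circ-\sigma^2\|z\|_w^2\bigr|\lesssim
\sum_{k\leq n_*}e_k+(J_n-J_{n_*})+\pi^2\sum(1+|D_{k-1}|)+|\lambda|\,\|z\|_w^2 .
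\]
The third term has mean $O(\pi^2nN^{1/2})$, so the right-hand side is $\op(I_n)$. With
\eqref{eq:znorm}, we obtain
\[
V_n^\circ=\sigma^2\Bigl\{\frac{H}{a(\theta-1)}-\pi n\Bigr\}+\op(I_n).
\]
Since $\pi n\leq H/(a\theta)$, the deterministic term in braces is at least
$H/\{a\theta(\theta-1)\}\gtrsim I_n$. The martingale central limit theorem
and~\eqref{eq:lyapunov} give $S_n^\circ/(V_n^\circ)^{1/2}\Dto\mathcal N(0,1)$.
\end{proof}

\subsection{The case $\varrho\to1$, $c<\infty$, $|c|+\kappa=\infty$}

Here the accumulated weight need not concentrate. We cut the path at its visits to zero,
following the regenerative method of \citet{hl2003}, which \citet{lu2026b} applied to a
fixed model. The argument below needs no tail asymptotics for the return time, which is
why it applies to varying models.

\begin{proof}
Put $\Theta:=L^2+\Lambda\asymp L^2+\kappa_nL$. The second form
of~\eqref{eq:information} gives $\Theta=o(I_n)$. In particular $\pi=0$, so
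$(S_n^\circ,V_n^\circ)=(S_n,V_n)$. Let $\zeta:=\min\{k\geq1:\bx_k=0\}\wedge n$.

\emph{Step 1: the weight of one cycle.} We claim that
\begin{equation}
\sup_{\bx\in\mathbb Z_+^p}\E^{\bx}J_\zeta\lesssim\Theta .
\label{eq:cycle}
\end{equation}
Choose $C_1\geq0$ with $(\theta-1)L\leq C_1$. Put $\eta:=(C_1+1)/L$ and
$f(y):=-\eta^{-1}e^{-\eta y}-4e^{-y/4}$. On $[0,\infty)$ we have $|f|\lesssim L$ and
$0<f'\leq2$, and $f''$ and $f'''$ are bounded. For large $n$,
\[
(\theta-1)f'(y)+f''(y)\leq-L^{-1}e^{-\eta y}-\tfrac18e^{-y/4}.
\]
Taylor's formula and Lemma~\ref{lem:log} therefore give
\begin{equation}
\E_{k-1}f(Y_k)-f(Y_{k-1})\leq-C^{-1}\bigl(L^{-1}w_k^{1+\eta}+w_k^{5/4}\bigr)+2\lambda^++Ce_k .
\label{eq:driftf}
\end{equation}
Let $n':=n$ if $r\leq1$, and $n':=n\wedge\lceil C_2NL\rceil$ if $r>1$, where $C_2$ is a
large constant. Sum~\eqref{eq:driftf} up to $\zeta\wedge n'$ and take expectations.

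By Lemma~\ref{lem:stable}, the terms $w_k^2|D_{k-1}|$ may be replaced by a multiple of
$w_k^{3/2}$, at an additive cost $Cw_1^2|D_0|\lesssim1$. The resulting multiple of
$w_k^{3/2}$ is absorbed by the $w_k^{5/4}$ term, except when $\bx_{k-1}$ lies in a fixed
finite set. From that set, the chain reaches zero within $p$ steps with probability at
least $1/C$. The expected number of visits to it before $\zeta$ is thus bounded. We
conclude that
\[
\E^{\bx}\sum_{k\leq\zeta\wedge n'}w_k^{1+\eta}\lesssim L(L+n'\lambda^++n'\lambda^2)\lesssim\Theta .
\]
Now $w_k\lesssim w_k^{1+\eta}+1/N$ and $n'/N\lesssim L+\Lambda$, so
$\E^{\bx}J_{\zeta\wedge n'}\lesssim\Theta$. The process is stochastically increasing in
its initial state. Hence \eqref{eq:late}, applied from zero, gives
$\E^{\bx}(J_n-J_{n'})\lesssim Ne^{-C_2L/C}\lesssim1$. This proves~\eqref{eq:cycle}.

\emph{Step 2: independent cycles.} Take independent blocks numbered $0,1,2,\ldots$.
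Block $0$ is distributed as the path up to $\zeta$ from the given initial state, and
each later block as the path up to $\zeta$ from zero. The first $n$ steps of their
concatenation have the law of the sample. For block $j$, let
$(\zeta_j,\mathsf s_j,\mathsf s_j^*,\mathsf v_j)$ be the value of
$(\zeta,S_\zeta,\max_{k\leq\zeta}|S_k|,V_\zeta)$. Then $\E\mathsf s_j=0$ and
$\E\mathsf s_j^2=\E\mathsf v_j\lesssim\Theta$. Expanding the square and using the Markov
property with~\eqref{eq:cycle} gives $\E\mathsf v_j^2\lesssim\Theta\,\E\mathsf v_j$. By
Burkholder's inequality \citep[Theorem~2.11]{hh1980} and~\eqref{eq:moments},
\begin{equation}
\E(\mathsf s_j^*)^4+\E\mathsf v_j^2\lesssim\Theta\,\E\mathsf v_j .
\label{eq:fourth}
\end{equation}

We also have $\E\zeta_0\lesssim\E\zeta_1$. Indeed, starting from zero, with probability
at least $1/C$ all offspring and innovation variables equal one for $\lceil K\rceil+p$
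steps. The chain then dominates the given initial state without having returned to zero,
and the return time is stochastically increasing in the state.

Put $\bar\nu:=n/\E\zeta_1$ and $\bar V:=\bar\nu\,\E\mathsf v_1$. For $x\in[1/2,1]$, let
$\nu(x):=\min\{j\geq0:\zeta_0+\cdots+\zeta_j\geq xn\}$. Since
$\zeta_1+\cdots+\zeta_{\nu(x)}\leq2n$, Wald's identity and Markov's inequality give
\begin{equation}
\E\nu(x)\leq2\bar\nu,\qquad \PP\{\nu(x)\leq j\}\lesssim(1+j)/\bar\nu .
\label{eq:nu}
\end{equation}
Wald's identity also gives $I_n\lesssim\E V_n\leq C\Theta+2\bar V$. Therefore
$\bar V\gtrsim I_n$, $\Theta/\bar V\to0$ and $\bar\nu\to\infty$.

By~\eqref{eq:fourth}, Lyapunov's condition holds for the variables
$\mathsf s_j/\bar V^{1/2}$. Hence
$W_n(t):=\bar V^{-1/2}\sum_{1\leq j\leq\bar\nu t}\mathsf s_j$ converges weakly to a
Wiener process. The same bound shows that
$\bar V^{-1}\sum_{1\leq j\leq\bar\nu t}\mathsf v_j\to t$ locally uniformly in
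probability, and that
$\max_{0\leq j\leq\bar\nu t}\{(\mathsf s_j^*)^2+\mathsf v_j\}=\op(\bar V)$. For
$k=\lceil xn\rceil$, it follows that
\begin{equation}
S_k/\bar V^{1/2}=W_n\{\nu(x)/\bar\nu\}+\op(1),\qquad V_k/\bar V=\nu(x)/\bar\nu+\op(1).
\label{eq:timechange}
\end{equation}
With~\eqref{eq:nu}, this shows that $I_n/V_{\lceil n/2\rceil}=\Op(1)$.

\emph{Step 3: asymptotic independence.} Let
$\Xi_n(t):=n^{-1}\sum_{0\leq j\leq\bar\nu t}\zeta_j$, whose mean is at most $t+o(1)$.
Along a subsequence, $(W_n,(\Xi_n(t))_{t\in\mathbb Q_+})$ converges in law, say to
$(W,\Xi)$. Write $\mathsf s':=\mathsf s_1/\bar V^{1/2}$ and $\zeta':=\zeta_1/n\leq1$.
For every $y>0$,
\[
\bar\nu\,\E(|\mathsf s'|\zeta')\leq y+y^{-3}\bar\nu\,\E(\mathsf s')^4=y+o(1).
\]
Also $\E|\mathsf s'|\,\E\zeta'\leq\bar\nu^{-3/2}$. At each fixed argument, the joint
characteristic function of $(\mathsf s',\zeta')$ therefore differs from the product of
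the marginal ones by $o(1/\bar\nu)$. Taking powers over disjoint ranges of blocks, and
recalling that block $0$ is independent of the others, shows that $W$ and $\Xi$ are
independent.

Choose $x\in(1/2,1)$ that is not an atom of any $\Xi(t)$, $t\in\mathbb Q_+$. This
excludes countably many values. Since $\{\nu(x)\leq\bar\nu t\}=\{\Xi_n(t)\geq x\}$, the
pair $(W_n,\nu(x)/\bar\nu)$ converges to a pair of independent elements.
By~\eqref{eq:nu}, the second lies in $(0,\infty)$. Thus \eqref{eq:timechange} gives
$S_k/V_k^{1/2}\Dto\mathcal N(0,1)$ for $k=\lceil xn\rceil$.

By~\eqref{eq:early} and~\eqref{eq:late}, $(\E w_j)_{j\leq n}$ is dominated by a
nonincreasing sequence with sum $O(I_n)$. Hence
$\E(S_n-S_k)^2=\E(V_n-V_k)\lesssim(1-x)I_n$. Letting $x\uparrow1$ and using
$I_n/V_{\lceil n/2\rceil}=\Op(1)$ proves that $S_n/V_n^{1/2}\Dto\mathcal N(0,1)$.
\end{proof}

\subsection{The case $\varrho\to1$, $|c|+\kappa<\infty$}

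\begin{proof}
In this case
\[
I_n\asymp L^2,\qquad \pi=0,\qquad n_*\lesssim NL,\qquad N^{|\theta-1|}\lesssim1,\qquad
n_*\lambda/L\to-\kappa .
\]
Since $1+Y_{k-1}\lesssim w_k^{-1/4}$, and $\E Y_k\lesssim L$ for $k\leq n_*$,
Lemma~\ref{lem:stable} and~\eqref{eq:early} give
\begin{equation}
\E\sum_{k\leq n_*}e_k(1+Y_{k-1})
\lesssim\sum_{k\leq n_*}\E w_k^{5/4}+n_*\lambda^2L\lesssim L .
\label{eq:remainder}
\end{equation}
By~\eqref{eq:late}, $\E(J_n-J_{n_*})\lesssim NG(N)\lesssim L$. Together with
Lemma~\ref{lem:log}, these bounds give $S_n=S_{n_*}+\op(L)$ and
$V_n/m^2=2aJ_{n_*}+\op(L^2)$. Since $\tau>0$, it remains to prove that
\begin{equation}
\Bigl(\frac{S_{n_*}}{mL},\frac{2aJ_{n_*}}{L^2}\Bigr)\Dto(W_\tau,\tau).
\label{eq:joint}
\end{equation}
The left-hand side is tight, so it suffices to identify its Fourier--Laplace transform.

Fix $\omega\in\R$ and $s>0$. Let $\varphi$ be a smooth function with compact support in
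$[0,\infty)$ that solves~\eqref{eq:ode} on $[0,2]$. Put
$\psi:=\kappa\varphi'(1)/\varphi(1)$ and, for $k\leq n_*$,
\[
\mathcal E_k:=\exp\Bigl(\frac{\mathrm i\omega S_k}{mL}-\frac{2asJ_k}{L^2}+\frac{\psi k}{n_*}\Bigr),
\qquad Z_k:=\varphi(Y_k/L)\,\mathcal E_k .
\]
These variables are uniformly bounded. Expand $\varphi(y)e^{\mathrm i\omega x}$ to second
order in the increments $(\Delta Y_k/L,\,w_kM_k/(mL))$, and expand the predictable part
of $\mathcal E_k/\mathcal E_{k-1}$ to first order. Lemma~\ref{lem:log} and the identity
$a(\theta-1)/L=2ac_n/L^2$ yield
\begin{align*}
\E_{k-1}Z_k-Z_{k-1}
={}&\mathcal E_{k-1}\frac{2aw_k}{L^2}
\Bigl\{\tfrac12\varphi''+(c_n+\mathrm i\omega)\varphi'-(s+\tfrac12\omega^2)\varphi\Bigr\}
\Bigl(\frac{Y_{k-1}}L\Bigr)\\
&+\frac{\mathcal E_{k-1}}{n_*}\Bigl\{\frac{n_*\lambda}{L}\varphi'+\psi\varphi\Bigr\}
\Bigl(\frac{Y_{k-1}}L\Bigr)
+O\Bigl\{\frac{e_k(1+Y_{k-1})}{L^2}+\frac1{n_*^2}\Bigr\}.
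\end{align*}
The boundary condition at zero enters here. The error in $\E_{k-1}\Delta Y_k$ contributes
$O\{e_k|\varphi'(Y_{k-1}/L)|/L\}$, and $|\varphi'(y)|\lesssim y$ because
$\varphi'(0)=0$.

Sum over $k\leq n_*$ and take expectations. The remainders contribute $o(1)$
by~\eqref{eq:remainder}. In the first line, the expression in braces is $O(|c_n-c|)$
when $Y_{k-1}\leq2L$. Otherwise it is bounded and $w_k\lesssim N^{-2}$. Since
$\E J_n\lesssim L^2$ and $n_*\lesssim NL$, this line also contributes $o(1)$.

For each $x>0$, \eqref{eq:Umoments} and~\eqref{eq:small} show that $Y_k/L\Pto1$ for
every choice of indices $k=k_n\in[xn_*,n_*]$. In the second line, the function in braces
converges uniformly to $-\kappa\varphi'+\psi\varphi$, which is bounded, continuous and
zero at $1$. This line therefore contributes $o(1)$ as well.

We conclude that $\E Z_{n_*}=Z_0+o(1)\to1$. Since $Y_{n_*}/L\Pto1$,
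\[
\E\exp\Bigl(\frac{\mathrm i\omega S_{n_*}}{mL}-\frac{2asJ_{n_*}}{L^2}\Bigr)
\longrightarrow\frac{e^{-\psi}}{\varphi(1)} .
\]
Comparison with~\eqref{eq:transform} proves~\eqref{eq:joint} and completes the proof of
Proposition~\ref{prop:sequences}.
\end{proof}

\section{Proofs of Proposition~\ref{prop:family}(iii) and Theorem~\ref{thm:main}}

\begin{proof}
Every finite pair $(c,\kappa)$ is the limit of the local parameters of some sequence of
models. Take $p=1$, $X_0=0$, Poisson offspring with mean $1-\kappa(\log n)/n$, and
Poisson innovations with mean $1/2+c/\log n$. For large $n$, these models lie in
$\cP_{20}$ and have $\varrho\leq1$.

Now let $|c^{(j)}|+\kappa^{(j)}\to\infty$. By Proposition~\ref{prop:sequences}, we can
choose $n_j\uparrow\infty$ so that the model just described for $(c^{(j)},\kappa^{(j)})$
has two properties at sample size $n_j$. Its local parameters are within distance one of
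$(c^{(j)},\kappa^{(j)})$, and the distribution function of $T_{n_j}(\mu)$ is uniformly
within $1/j$ of $F_{c^{(j)},\kappa^{(j)}}$. Applied to subsequences of this diagonal
sequence, Proposition~\ref{prop:sequences} gives $T_{n_j}(\mu)\Dto\mathcal N(0,1)$. This
proves Proposition~\ref{prop:family}(iii).

The map $(c,\kappa)\mapsto F_{c,\kappa}$ thus extends continuously to the one-point
compactification of $\R\times[0,\infty)$, with value $\Phi$ at infinity. If an assertion
of Theorem~\ref{thm:main} failed, it would fail along a sequence of models in
$\cP_{K,n}$ for which $c_n$ and $\kappa_n$ converge in the extended line. This would
contradict Proposition~\ref{prop:sequences} and P\'olya's theorem.
\end{proof}

\section{Proofs of Theorem~\ref{thm:coverage} and Corollary~\ref{cor:drift}}

\begin{proof}
It suffices to consider sequences as in the proof of Proposition~\ref{prop:sequences}
along which $n|1-\varrho|$ also converges in $[0,\infty]$. In all four cases,
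$\widehat\alpha_n$ is consistent and $\widehat s_n\asymp_{\PP}I_n^{-1/2}$, so the fit is
regular with probability tending to one. We show that $(\widehat c(\mu),\widehat\kappa)$
and $(c_n,\kappa_n)$ have the same limit in the one-point compactification.

If $\lim\varrho<1$, then $\widehat\kappa\Pto\infty$ by Appendix~\ref{app:stationary}.
Otherwise \eqref{eq:nuisance} holds, and there are two possibilities.
\begin{itemize}
\item If $n|1-\varrho|$ is bounded, then $\widehat\varrho-1=\Op(1/n)$. Hence
$\widehat L=L+\Op(1)$, and both $\widehat\kappa$ and $\kappa_n$ tend to zero.
\item If $n|1-\varrho|\to\infty$, then $N=|1-\varrho|^{-1}=o(n)$ and
$(1-\widehat\varrho)/(1-\varrho)\Pto1$. Hence $\widehat L=L+\op(1)$ and
$\widehat\kappa=\kappa_n\{1+\op(1)\}$.
\end{itemize}
In both, $2\mu\widehat m/\widehat\sigma^2=\theta+\op(1/L)$, and so
$\widehat c(\mu)=c_n\{1+\op(1)\}+\op(1)$.

Let $F$ be the limiting distribution function of $T_n(\mu)$. By
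Proposition~\ref{prop:family}, $F$ is continuous and
$\Pi_n(\mu)=F\{T_n(\mu)\}+\op(1)$. Thus $\Pi_n(\mu)$ is asymptotically uniform.

The functions $F_{c,\kappa}$ together with $\Phi$ form a compact set of distribution
functions in the supremum norm. Hence some $q_\gamma$ satisfies
$F_{c,\kappa}(-q_\gamma)<\gamma/2$ and $F_{c,\kappa}(q_\gamma)>1-\gamma/2$ for all
$(c,\kappa)$. This gives the inclusion, and Theorem~\ref{thm:main} gives the order of
the diameter.

For the corollary, $g\in\mathcal C_n/\widehat m$ if and only if
$\mu_1:=\mu\widehat m/m\in\mathcal C_n$. By~\eqref{eq:nuisance} and $I_n=o(n)$, the
difference $\mu_1-\mu=\Op(n^{-1/2})$ is both $\op(\widehat s_n)$ and $\op(1/L)$.
Therefore $\Pi_n(\mu_1)=\Pi_n(\mu)+\op(1)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

The proof combines Le Cam's two-point method with the classical extraction of a
Bernoulli part from a lattice law.

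\begin{proof}
Put $\eta:=tI_n^{-1/2}$. Since $I_n\gtrsim1$, we can choose $t_0$ so that
$\eta\leq1/(2K)$. Obtain $\PP'$ by moving mass $\eta$ from $0$ to $1$ in the innovation
law. Then $\PP'\in\cP_{2K}$ and $\mu'=\mu+\eta$.

Given $\bx_{k-1}$, let $f$ be the probability mass function of the total offspring at
time $k$. The two conditional mass functions of $X_k$ differ at $j$ by
$\eta\{f(j)-f(j-1)\}$. The one under $\PP'$ is at least $\{f(j)+f(j-1)\}/(2K)$. The
conditional Kullback--Leibler divergence is bounded by the $\chi^2$ divergence, and
hence by $2K\eta^2\mathcal J(f)$, where
\[
\mathcal J(f):=\sum_{j\in\mathbb Z}\frac{\{f(j)-f(j-1)\}^2}{f(j)+f(j-1)},\qquad \frac00:=0 .
\]
The functional $\mathcal J$ is convex and invariant under translation. For the
$\mathrm{Bin}(b,1/2)$ law, Pascal's rule gives
\[
\mathcal J=\frac{2\,\E(b+1-2Z)^2}{(b+1)^2}=\frac2{b+1},\qquad Z\sim\mathrm{Bin}(b+1,1/2).
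\]
By~\eqref{eq:class}, each offspring law is a mixture that gives weight $2/K$ to the
Bernoulli$(1/2)$ law. Thus $f$ is a mixture of translates of $\mathrm{Bin}(B,1/2)$,
where $B\sim\mathrm{Bin}(p\bar x_{k-1},2/K)$. It follows that
\[
\mathcal J(f)\leq\E\frac2{B+1}\leq\frac{K}{1+p\bar x_{k-1}}\leq Kw_k .
\]

By the chain rule and Lemma~\ref{lem:information}, the laws of $(X_1,\ldots,X_n)$ satisfy
\[
\mathrm{KL}(\PP,\PP')\leq2K^2\eta^2\,\E J_n\lesssim t^2 .
\]
By Pinsker's inequality, their total variation distance is at most $Ct$. Under $\PP$, a
set $\mathcal C$ as in~(i) therefore contains both $\mu$ and $\mu'$ with probability at
least $1-2\gamma-Ct$. For~(ii), an estimator cannot be at distance less than $\eta/2$
from both $\mu$ and $\mu'$. Its two error probabilities thus sum to at least $1-Ct$.
\end{proof}

\end{document}
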